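\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
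\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\md}{mod}

\title{Tops, radicals, and the Jordan-H\"older property for exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We call an exact category weakly Artin-Wedderburn if admissible sequences with semisimple middle term split and every object has a greatest semisimple quotient. We prove that this condition is equivalent to the Jordan-H\"older property for every exact structure on the module category of a representation-finite Artin algebra, and for two larger classes of exact categories. This corrects a theorem stated by Br\"ustle, Hassoun and Tattar for Nakayama algebras and extends it to all algebras of finite representation type. With their original Artin-Wedderburn condition, the equivalence holds for an Artin algebra exactly when it is Nakayama with radical square zero. We classify both kinds of exact structures for Nakayama algebras; in linearly oriented type $A$ they are counted by the normalised median Genocchi numbers and the Catalan numbers. Both directions of our theorem can fail in infinite type, and for the representations of an acyclic quiver it holds for all exact structures if and only if the quiver is Dynkin.
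\end{abstract}

\section{Introduction}

A module of finite length has a largest semisimple quotient, its top. Since every maximal submodule contains the radical, this fact reduces the Jordan-H\"older theorem to the case of semisimple modules. In a Quillen exact category, simple objects and composition series still make sense, but an object may have no top and its composition factors need not be unique. We show that in finite representation type these two failures always occur together.

The Jordan-H\"older property of exact categories has been studied from several sides, see \cite{BHLR,BHT,E22}, and \cite{BHST} for extriangulated categories. Enomoto \cite{E22} characterises it by the freeness of the Grothendieck monoid. For a large class of subcategories of module categories he deduces that it holds precisely when there are as many simple objects as indecomposable projectives. Br\"ustle, Hassoun and Tattar \cite{BHT} look for a characterisation in terms of subobjects. They introduce a radical $\rad_\E$ and call $(\A,\E)$ \emph{Artin-Wedderburn} if the $\E$-semisimple objects are both the objects with zero radical and the objects all of whose $\E$-subobjects split. Their Theorem 6.12 states that, for a Nakayama algebra $\Lambda$, an exact structure on $\md\Lambda$ is Artin-Wedderburn if and only if it is Jordan-H\"older.

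Our aim is to remove the Nakayama hypothesis. The statement has to be corrected first, because it fails for the quiver $1\to2\to3$ (Example \ref{ex:A3}). In fact we determine its range of validity among all Artin algebras.

\begin{theorem}[Theorem \ref{thm:literal}]
Let $\Lambda$ be an Artin algebra. The Jordan-H\"older and the Artin-Wedderburn exact structures on $\md\Lambda$ coincide if and only if $\Lambda$ is a Nakayama algebra with radical square zero.
\end{theorem}

The Artin-Wedderburn condition is too strong because it forces the top to be functorial (Proposition \ref{prop:AW}). We only ask for it to exist up to isomorphism.

\begin{definition}[Definition \ref{def:weak}]
An \emph{$\E$-top} of $X$ is an $\E$-semisimple admissible quotient $T$ of $X$ such that every $\E$-semisimple admissible quotient of $X$ is isomorphic to a direct summand of $T$. We call $(\A,\E)$ \emph{weakly Artin-Wedderburn} if every object has an $\E$-top and every sequence in $\E$ with $\E$-semisimple middle term splits.
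\end{definition}

Here is our main result.

\begin{theorem}[Theorem \ref{thm:main}]
Let $(\A,\E)$ be a Hom-finite Krull-Schmidt exact category satisfying one of the following:
\begin{enumerate}
\item[(F1)] only finitely many indecomposable objects are not $\E$-projective;
\item[(F2)] $\A$ has kernels and enough $\E$-projectives, and only finitely many indecomposable objects are $\E$-projective.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item[a)] $(\A,\E)$ is Jordan-H\"older,
\item[b)] $(\A,\E)$ is weakly Artin-Wedderburn,
\item[c)] every object has an $\E$-top,
\item[d)] taking $\E$-projective covers is a bijection from the $\E$-simple objects to the indecomposable $\E$-projective objects.
\end{enumerate}
In particular, they are equivalent for every exact structure on $\md\Lambda$ when $\Lambda$ is a representation-finite Artin algebra.
\end{theorem}

The proof uses Enomoto's counting argument. What we add is that the existence of tops is equivalent to the bijection in d).

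As in \cite{BHT}, write $\E(\B)$ for the exact structure generated by a set $\B$ of Auslander-Reiten sequences. Condition (F1) covers the case where $\B$ is finite. For infinite sets we prove the following.

\begin{theorem}[Theorem \ref{thm:anyB}]
Let $\Lambda$ be any Artin algebra and $\B$ any set of Auslander-Reiten sequences in $\md\Lambda$. Then $\E(\B)$ is Jordan-H\"older if and only if it is weakly Artin-Wedderburn and locally of finite type.
\end{theorem}

For Nakayama algebras, Theorem \ref{thm:Nak} describes both the Jordan-H\"older and the Artin-Wedderburn structures by closure conditions on intervals. It shows that the criterion given in \cite[Theorem 6.11]{BHT} for the Artin-Wedderburn property characterises the Jordan-H\"older property instead. It also measures the gap between the two notions.

\begin{cor}[Corollary \ref{cor:count}]
For the quiver $1\to\dots\to n$, the Jordan-H\"older exact structures are counted by the normalised median Genocchi numbers $1,2,7,38,295,\dots$ and the Artin-Wedderburn exact structures by the Catalan numbers $1,2,5,14,42,\dots$
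\end{cor}

One would like the main theorem to hold for all exact structures on all module categories. Section \ref{sec:infinite} disproves both directions of this statement, and locates the exact boundary for path algebras.

\begin{theorem}[Theorems \ref{thm:Dynkin} and \ref{thm:notop}]
Let $Q$ be a finite connected acyclic quiver, and work over an algebraically closed field. The Jordan-H\"older and the weakly Artin-Wedderburn exact structures on $\rep Q$ coincide if and only if $Q$ is Dynkin. For every other $Q$, some weakly Artin-Wedderburn structure is not Jordan-H\"older. For a suitable $Q$ there is also a Jordan-H\"older structure in which some object has no $\E$-top.
\end{theorem}

Two questions remain open. We do not know whether the equivalence fails for every representation-infinite Artin algebra, nor whether local finiteness can be omitted from Theorem \ref{thm:anyB}.

\section{Background}

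We follow the terminology of \cite{BHT} and refer to \cite{Bu} for the basic theory of exact categories.

\subsection{Exact structures and projective objects}

Throughout, $\A$ is an essentially small Krull-Schmidt category which is Hom-finite over a commutative artinian ring, and $\E$ is an exact structure on $\A$. We write $h(X,Y)$ for the length of $\Hom(X,Y)$. Objects are counted up to isomorphism. Admissible monics and epics are drawn as $\mono$ and $\epi$, and they define the \emph{$\E$-subobjects} and \emph{$\E$-quotients} of an object. Since idempotents split in $\A$, we have by \cite[Proposition 7.6]{Bu}:
\begin{equation}\label{wic}
\text{if $gf$ is an admissible epic, then so is $g$.}
\end{equation}
The dual statement also holds, so $\E$-subobjects are ordered simply by factorisation. The $\E$-subobjects of $X/Y$ correspond to those of $X$ containing $Y$, see \cite[Proposition 3.8]{BHT}.

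A morphism $p\colon Y\to X$ is \emph{right minimal} if $ps=p$ implies that $s$ is invertible. Every morphism is the direct sum of a right minimal one and a morphism $Y'\to0$. An object $P$ is \emph{$\E$-projective} if $\Hom(P,-)$ is exact on $\E$, or equivalently if every admissible epic onto $P$ splits. There are \emph{enough $\E$-projectives} if every object is an $\E$-quotient of one. In that case every $X$ has an \emph{$\E$-projective cover}, that is, a right minimal admissible epic $P_X\epi X$ with $P_X$ $\E$-projective. It is unique up to isomorphism.

Let $\Lambda$ be an Artin algebra and $\md\Lambda$ its category of finitely generated left modules. For a class $\cX$ of modules, the short exact sequences on which $\Hom(X,-)$ is exact for all $X\in\cX$ form an exact structure $F_\cX$. The functors $\Hom(-,X)$ give an exact structure $F^\cX$ in the same way \cite{DRSS}. For a set $\B$ of Auslander-Reiten sequences, let $\E(\B)$ be the smallest exact structure containing $\B$. If $\cX$ consists of the indecomposables at which no sequence of $\B$ ends, then $\E(\B)\subseteq F_\cX$. Hence $\cX$ is exactly the class of indecomposable $\E(\B)$-projectives. If $\Lambda$ is representation-finite, exact structures are determined by the Auslander-Reiten sequences they contain \cite{E18,BHLR}. Then every exact structure is $\E(\B)$ for a unique $\B$, and $\E(\B)=F_\cX$.

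\subsection{Composition series and the radical}

A non-zero object is \emph{$\E$-simple} if its only $\E$-subobjects are $0$ and itself. Finite direct sums of $\E$-simple objects are \emph{$\E$-semisimple}. An \emph{$\E$-composition series} of $X$ is a finite chain of $\E$-subobjects from $0$ to $X$ with $\E$-simple factors. The category is \emph{Jordan-H\"older} if the factors of such a series, counted with multiplicity, depend only on $X$. It is \emph{$\E$-finite} if $\E$-subobjects satisfy both chain conditions, as they do for any exact structure on $\md\Lambda$.

Let $G$ be the free abelian group on the indecomposable objects, and let $[X]\in G$ be the sum of the indecomposable summands of $X$. A sequence $\xi\colon A\mono Y\epi C$ gives a relation $r(\xi)=[A]-[Y]+[C]$. These relations generate a subgroup $L$, and $K_0(\A,\E)=G/L$.

\begin{lemma}[Enomoto \cite{E22}]\label{lem:K0}
Suppose that every object has an $\E$-composition series. Then $(\A,\E)$ is Jordan-H\"older if and only if the $\E$-simple objects are linearly independent in $K_0(\A,\E)$.
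\end{lemma}
\begin{proof}
The class of an object is the sum of the classes of its factors, so independence implies uniqueness. Conversely, if the multiplicity of each $\E$-simple object is well defined, then it is additive on $\E$ and defines a linear form on $K_0(\A,\E)$.
\end{proof}

In an $\E$-finite category, the radical $\rad_\E(X)$ of \cite[Definition 6.1]{BHT} is the set of maximal elements among the $\E$-subobjects of $X$ annihilated by every admissible epic from $X$ onto an $\E$-simple object.

\begin{definition}[{\cite[Definition 6.4]{BHT}}]
The category $(\A,\E)$ is \emph{Artin-Wedderburn} if the following are equivalent for each object $X$:
\begin{enumerate}
\item[(AW1)] all sequences in $\E$ with middle term $X$ split,
\item[(AW2)] $X$ is $\E$-semisimple,
\item[(AW3)] $\rad_\E(X)=\{0\}$.
\end{enumerate}
\end{definition}

The implications (AW1) $\Rightarrow$ (AW2) $\Rightarrow$ (AW3) hold in general, and $\rad_\E(X/R)=\{0\}$ for every $R\in\rad_\E(X)$, see \cite[Remark 6.5 and Proposition 6.2]{BHT}.

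\section{Weakly Artin-Wedderburn categories}

In this section we explain why the Artin-Wedderburn condition is too restrictive, and we relate its weak form to projective covers.

\subsection{The $\E$-Jacobson radical revisited}

\begin{proposition}\label{prop:AW}
An $\E$-finite category $(\A,\E)$ is Artin-Wedderburn if and only if
\begin{enumerate}
\item[i)] every sequence in $\E$ with $\E$-semisimple middle term splits, and
\item[ii)] for every $X$ there is an admissible epic $t\colon X\epi T$ with $T$ $\E$-semisimple, through which \emph{every} morphism from $X$ to an $\E$-semisimple object factors.
\end{enumerate}
\end{proposition}
\begin{proof}
Condition i) is the implication (AW2) $\Rightarrow$ (AW1). If ii) holds, then $\Ker t$ lies in an element of $\rad_\E(X)$, which gives (AW3) $\Rightarrow$ (AW2).

Conversely, let $(\A,\E)$ be Artin-Wedderburn and choose $R\in\rad_\E(X)$. Then $T=X/R$ is $\E$-semisimple. Let $f\colon X\to S$ be any morphism with $S$ $\E$-simple, and choose $R'\in\rad_\E(X\oplus S)$. The retractions $(0,1)$ and $(f,1)$ from $X\oplus S$ to $S$ both annihilate $R'$. Thus $R'$ is an $\E$-subobject of $X$ on which $f$ vanishes. Now $(X\oplus S)/R'=X/R'\oplus S$ is $\E$-semisimple, hence so is $X/R'$. The components of $X\epi X/R'$ are admissible epics onto $\E$-simple objects, so they annihilate $R$. Therefore $R\subseteq R'$, and $f$ factors through $T$.
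\end{proof}

\begin{example}\label{ex:A3}
Consider the Nakayama algebra given by the quiver $1\to2\to3$. Let $\E$ be generated by the single Auslander-Reiten sequence $S_3\to P_2\to S_2$. The module $P_2$ is not $\E$-simple. By Lemma \ref{lem:F1}\,c) below, all other indecomposables are $\E$-simple and $\E$ is Jordan-H\"older.

Let $\iota\colon P_2\to P_1$ be the inclusion. The retractions $(0,1)$ and $(\iota,1)$ from $P_2\oplus P_1$ onto the $\E$-simple object $P_1$ have kernels with zero intersection. So $\rad_\E(P_2\oplus P_1)=\{0\}$, although $P_2\oplus P_1$ is not $\E$-semisimple. Thus $\E$ is not Artin-Wedderburn, contrary to \cite[Theorems 6.11 and 6.12]{BHT}.
\end{example}

\begin{definition}\label{def:weak}
An \emph{$\E$-top} of $X$ is an $\E$-semisimple $\E$-quotient $T$ of $X$ such that every $\E$-semisimple $\E$-quotient of $X$ is isomorphic to a direct summand of $T$. The category $(\A,\E)$ is \emph{weakly Artin-Wedderburn} if it satisfies Proposition \ref{prop:AW}\,i) and every object has an $\E$-top.
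\end{definition}

\begin{cor}
An $\E$-finite Artin-Wedderburn category is weakly Artin-Wedderburn and Jordan-H\"older.
\end{cor}
\begin{proof}
Let $t\colon X\epi T$ be as in ii), with kernel $R$. An $\E$-semisimple $\E$-quotient of $X$ is an $\E$-quotient of $T$ by \eqref{wic}, hence a summand by i). So $T$ is an $\E$-top.

If $M$ is the penultimate term of an $\E$-composition series of $X$, then $R\subseteq M$ and $T\cong M/R\oplus X/M$. By artinian induction, $M$ and $R$ have well-defined factors. The factors of the given series are therefore those of $R$ together with the summands of $T$.
\end{proof}

\begin{remark}
The second assertion is the $\E$-finite case of \cite[Theorem 6.8]{BHT}. We included a proof because the argument there goes through the diamond axiom, which an Artin-Wedderburn category need not satisfy. For example, take the split structure for $1\to2\leftarrow3$. In $P_1\oplus P_3\oplus I_2$, the subobject $P_1\oplus P_3$ and the graph of the surjection $P_1\oplus P_3\to I_2$ are maximal. They have no common non-zero $\E$-subobject, but they are not $\E$-simple.
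\end{remark}

\subsection{Top functors and projective covers}

The $\E$-top need not be functorial, but it can be controlled by a functor with values outside $\A$.

\begin{definition}
A \emph{top functor} is an additive functor $\Phi$ from $\A$ to a semisimple abelian category whose objects have finite length, such that
\begin{enumerate}
\item[(T1)] a morphism $f$ is an admissible epic if and only if $\Phi f$ is an epimorphism,
\item[(T2)] $\Phi$ sends $\E$-simple objects to simple objects, and non-isomorphic ones to non-isomorphic ones.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:topfunctor}
Suppose that every object has an $\E$-composition series. If $(\A,\E)$ has a top functor, then it is weakly Artin-Wedderburn.
\end{lemma}
\begin{proof}
Fix $X$. For each $\E$-simple $S$ choose an admissible epic $X\epi S^{m_S}$ with $m_S$ maximal. Here $m_S$ is at most the multiplicity of $\Phi S$ in $\Phi X$, so $\sum m_S$ is finite. The simple objects $\Phi S$ are pairwise non-isomorphic, so $\Phi$ sends the combined morphism $X\to\bigoplus S^{m_S}$ to an epimorphism. By (T1) this morphism is an admissible epic, and its target is an $\E$-top.

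Now let $p\colon X\epi C$ with $X=X_1\oplus\dots\oplus X_n$ and all $X_j$ $\E$-simple. We show that $p$ splits by induction on $n$. We may assume $C\neq0$ and choose $q\colon C\epi S$ with $S$ $\E$-simple. Some component $X_j\to S$ of $qp$ has non-zero image under $\Phi$. It is then an admissible epic, hence an isomorphism. So $qp$ is a retraction, and $p$ is isomorphic to the direct sum of $1_S$ and an admissible epic $\Ker qp\epi\Ker q$. The latter splits by induction.
\end{proof}

\begin{lemma}\label{lem:Phi}
If there are enough $\E$-projectives, then there is a functor $\Phi$ as above which satisfies (T1), sends the indecomposable $\E$-projectives to pairwise non-isomorphic simple objects, and sends $\E$-projective covers to isomorphisms. In particular $\Phi X\neq0$ for $X\neq0$.
\end{lemma}
\begin{proof}
Let $P$ be an indecomposable $\E$-projective. Let $\Phi_PX$ be the quotient of $\Hom(P,X)$ by the composites $P\xrightarrow{r}P'\xrightarrow{g}X$ in which $P'$ is $\E$-projective and $r$ is not a section. This is a vector space over the division ring $\End P/\rad\End P$. Put $\Phi X=(\Phi_PX)_P$. On $\E$-projectives, $\Phi$ is reduction modulo the radical of the category. So for $\E$-projective $X$ the dimension of $\Phi_PX$ is the multiplicity of $P$ in $X$.

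Let $\pi\colon P_X\epi X$ be a cover. Clearly $\Phi_P\pi$ is onto. A non-zero element of its kernel would be represented by a section $u\colon P\to P_X$ with $\pi u=gr$ as above. Lift $g=\pi g'$. Then $u-g'r$ is a section annihilated by $\pi$, which contradicts right minimality. So $\Phi\pi$ is invertible, and $\Phi X$ has finite length.

Admissible epics are clearly sent to epimorphisms. Conversely, let $f\colon X\to Y$ with $\Phi f$ epic, and lift it to $f'\colon P_X\to P_Y$. Then $f'$ is a retraction modulo the radical, hence a retraction. Thus $f\pi$ is an admissible epic, and so is $f$ by \eqref{wic}.
\end{proof}

\begin{proposition}\label{prop:covers}
Suppose that there are enough $\E$-projectives and that every object has an $\E$-composition series. Choose an $\E$-simple $\E$-quotient $\Delta(P)$ of each indecomposable $\E$-projective $P$. Then $\Delta$ is injective, and the following are equivalent:
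\begin{enumerate}
\item[1)] $(\A,\E)$ is weakly Artin-Wedderburn,
\item[2)] every object has an $\E$-top,
\item[3)] every $\E$-simple object is of the form $\Delta(P)$,
\item[4)] $S\mapsto P_S$ is a bijection from the $\E$-simple objects to the indecomposable $\E$-projectives,
\item[5)] $(\A,\E)$ has a top functor.
\end{enumerate}
\end{proposition}
\begin{proof}
As $P$ is indecomposable, $P\epi\Delta(P)$ is an $\E$-projective cover. So $\Delta$ is injective and 3) is equivalent to 4). Let $\Phi$ be the functor of Lemma \ref{lem:Phi}. Since $\Phi\Delta(P)\cong\Phi P$, condition 3) implies (T2), and hence 5). Lemma \ref{lem:topfunctor} gives 5) $\Rightarrow$ 1), and 1) $\Rightarrow$ 2) is trivial.

Assume 2). Let $S$ be $\E$-simple and let $T$ be an $\E$-top of $P_S$. Then $S$ is a summand of $T$, while $\Phi T$ is a quotient of $\Phi P_S\cong\Phi S$. Since $\Phi$ annihilates no non-zero object, $T\cong S$. If $P$ is an indecomposable summand of $P_S$, then $\Delta(P)$ is an $\E$-quotient of $P_S$, hence a summand of $T$. Thus $S\cong\Delta(P)$, which proves 3).
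\end{proof}

\section{The Jordan-H\"older exact categories}

We now compare Proposition \ref{prop:covers} with Lemma \ref{lem:K0}, under the conditions (F1) and (F2) of the introduction.

\subsection{The Grothendieck group}

The next two lemmas rest on familiar arguments. The first goes back to Butler's theorem on Auslander-Reiten relations \cite{But}; see \cite{E18,E19} for exact categories of finite type. The second is a form of the resolution theorem; compare \cite[Section 5]{E22}. We give proofs in the generality we need.

\begin{lemma}\label{lem:F1}
Suppose that exactly $b<\infty$ indecomposables are not $\E$-projective. Then:
\begin{enumerate}
\item[a)] There are enough $\E$-projectives.
\item[b)] The group of relations $L$ is free of rank $b$.
\item[c)] Every object has an $\E$-composition series. At most $b$ indecomposables are not $\E$-simple, with equality if and only if $(\A,\E)$ is Jordan-H\"older.
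\end{enumerate}
\end{lemma}
\begin{proof}
a) Let $N$ be the direct sum of the $b$ non-projective indecomposables. Given $X$, choose $p\colon Y\epi X$ such that the image of $\Hom(N,p)$ has minimal length. By \eqref{wic} we may take $p$ right minimal. Let $q\colon Y'\epi Y$ be an admissible epic. The maps $\Hom(W,pq)$ and $\Hom(W,p)$ have the same image for $W=N$ and for $\E$-projective $W$, hence for all $W$. So $p=pqs$ for some $s$. Then $qs$ is invertible and $q$ splits. Thus $Y$ is $\E$-projective.

b) For $\xi\colon A\mono Y\overset{p}{\epi}C$ put $D_\xi=\Coker\Hom(-,p)$. This functor vanishes on $\E$-projectives, so it has finite length. If $D_\xi=0$, then $\xi$ splits and $r(\xi)=0$. Otherwise choose $f\colon Z\to C$, with $Z$ indecomposable, whose class generates a simple subfunctor of $D_\xi$. This subfunctor is $\Hom(-,Z)/\rad(-,Z)$, and $Z$ is not $\E$-projective. The pullback $Y'$ of $p$ along $f$ gives two sequences in $\E$,
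\[
\eta\colon A\mono Y'\epi Z,\qquad \xi'\colon Y'\mono Y\oplus Z\epi C,
\]
with $r(\xi)=r(\eta)+r(\xi')$. The functor $D_{\xi'}$ is the quotient of $D_\xi$ by the chosen simple subfunctor.

A morphism to $Z$ factors through $Y'\epi Z$ exactly when it is not a retraction. This property determines the right minimal part of $Y'\epi Z$ up to isomorphism, so $\rho_Z=r(\eta)$ depends only on $Z$. By induction on the length of $D_\xi$, the elements $\rho_Z$ generate $L$. Every non-projective indecomposable $Z$ occurs in this process, because $D_\xi(Z)\neq0$ for a non-split $\xi$ ending at $Z$. Finally, for indecomposable $W$ the linear form $h(W,-)$ on $G$ sends $\rho_Z$ to the length of $D_\eta(W)$, which is non-zero exactly when $W\cong Z$. So the $\rho_Z$ are linearly independent.

c) Let $\Sigma$ be the finite set of indecomposables occurring in the $\rho_Z$. Consider $\xi\colon A\mono X\epi C$ with $X$ indecomposable and $A,C\neq0$. Endomorphisms of $X$ are invertible or nilpotent, so monic and epic endomorphisms are invertible. Hence $X$ is not a summand of $A$ or of $C$. There is thus no cancellation in $r(\xi)\in L$, so $X$ and the indecomposable summands of $A$ and $C$ lie in $\Sigma$. In particular, the indecomposables outside $\Sigma$ are $\E$-simple. Choose an $\E$-projective $P$ having every member of $\Sigma$ as an $\E$-quotient. Then $h(P,-)$ is additive on $\E$ and positive on $\Sigma$. Induction on its value gives composition series for the members of $\Sigma$, hence for all objects.

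For each indecomposable $X$ which is not $\E$-simple, choose a composition series with factors $S_1,\dots,S_m$ and put $v_X=[X]-\sum[S_i]\in L$. The $v_X$ and the $\E$-simple objects together form a basis of $G$. If $G_0$ is the span of the $\E$-simple objects, it follows that
\[
L=(L\cap G_0)\oplus\bigoplus_X\mathbb{Z}v_X .
\]
By b) there are at most $b$ elements $v_X$, with equality exactly when $L\cap G_0=0$. Now apply Lemma \ref{lem:K0}.
\end{proof}

\begin{lemma}\label{lem:F2}
Suppose that (F2) holds, with $n$ indecomposable $\E$-projectives. Then every object has an $\E$-composition series, and $K_0(\A,\E)\cong\mathbb{Z}^n$.
\end{lemma}
\begin{proof}
Let $P$ be the sum of the indecomposable $\E$-projectives. The function $h(P,-)$ is additive on $\E$ and positive on non-zero objects, which gives composition series.

Put $\Gamma=(\End P)^{\mathrm{op}}$ and $H=\Hom(P,-)\colon\A\to\md\Gamma$. This functor is exact and preserves kernels. It is fully faithful, since every object has an $\E$-projective presentation. If $Hf$ is onto, then the cover of the target of $f$ factors through $f$, so $f$ is an admissible epic by \eqref{wic}. Hence a sequence which $H$ makes short exact lies in $\E$.

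Since $\A$ has kernels, each $M\in\md\Gamma$ has a resolution
\[
0\to HK\to HP_1\to HP_0\to M\to0
\]
with $P_0$ and $P_1$ $\E$-projective. Put $\chi(M)=[P_0]-[P_1]+[K]\in K_0(\A,\E)$. This is well defined by Schanuel's lemma and additive by the horseshoe lemma. The map it induces on $K_0(\md\Gamma)\cong\mathbb{Z}^n$ is inverse to the map induced by $H$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
If $(\A,\E)$ satisfies (F1) or (F2), then it is Jordan-H\"older if and only if it satisfies the equivalent conditions of Proposition \ref{prop:covers}. In particular, for a representation-finite Artin algebra $\Lambda$, an exact structure on $\md\Lambda$ is Jordan-H\"older if and only if it is weakly Artin-Wedderburn.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:F1} and \ref{lem:F2}, Proposition \ref{prop:covers} applies. We must show that the Jordan-H\"older property holds exactly when the injection $\Delta$ is onto.

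Under (F2), the $\E$-simple objects generate $K_0(\A,\E)\cong\mathbb{Z}^n$. They are linearly independent if and only if there are exactly $n$ of them, that is, if and only if $\Delta$ is onto. We conclude by Lemma \ref{lem:K0}.

Under (F1), let $a$ be the number of indecomposables which are $\E$-projective but not $\E$-simple. Let $c$ count those which are $\E$-simple but not $\E$-projective, and $e$ those which are neither. By Lemma \ref{lem:F1}\,c) these numbers are finite, and the Jordan-H\"older property is equivalent to $a+e=c+e$. The map $\Delta$ fixes the $\E$-simple $\E$-projectives and injects the first of the three classes into the second. So it is onto exactly when $a=c$.
\end{proof}

\begin{remark}
Hom-finiteness is needed even in finite type. The indecomposable maximal Cohen-Macaulay modules over $R=k[[x,y]]/(xy)$ are $R$, $R/x$ and $R/y$. The last two are the simple objects, and the ranks on the two branches show that the category is Jordan-H\"older. Both are admissible quotients of $R$ but their direct sum is not, so $R$ has no $\E$-top.
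\end{remark}

\subsection{Arbitrary sets of Auslander-Reiten sequences}

For an object $X$, let $\langle X\rangle$ be the full subcategory of objects $Y''/Y'$ with $Y'\mono Y''\mono X^n$ for some $n$. We say that $(\A,\E)$ is \emph{locally of finite type} if each $\langle X\rangle$ has only finitely many indecomposables.

The subcategory $\langle X\rangle$ is closed under direct sums, $\E$-subobjects and $\E$-quotients. Pushouts of admissible monics are $\E$-quotients of direct sums \cite[Proposition 2.12]{Bu}, and dually for pullbacks. Hence the sequences of $\E$ with middle term in $\langle X\rangle$ make it a Hom-finite Krull-Schmidt exact category. Its objects have the same subobjects and quotients as in $\A$. Consequently $(\A,\E)$ is Jordan-H\"older, or weakly Artin-Wedderburn, if and only if every $\langle X\rangle$ is.

\begin{theorem}\label{thm:anyB}
Let $\Lambda$ be an Artin algebra and $\B$ any set of Auslander-Reiten sequences in $\md\Lambda$. Then $\E=\E(\B)$ is Jordan-H\"older if and only if it is weakly Artin-Wedderburn and locally of finite type.
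\end{theorem}
\begin{proof}
If $\E$ is locally of finite type, Theorem \ref{thm:main} applies to every $\langle X\rangle$. So it suffices to prove that the Jordan-H\"older property implies local finiteness.

Fix a composition series of $X$, and let $T$ be the direct sum of its factors. The structure $\E(\B)$ is the directed union of the $\E(\B')$ with $\B'\subseteq\B$ finite, so the series lies in one such $\E(\B')$. Therefore $h(Z,X)=h(Z,T)$ for all but finitely many indecomposables $Z$.

Let $\xi\colon A\mono Y\epi C$ with $Y=Y''/Y'$ and $Y'\mono Y''\mono X^n$. Put $W=Y'\oplus X^n/Y''$. By the Jordan-H\"older property, the composition factors of $W\oplus A\oplus C$ are the summands of $T^n$. Left exactness of $\Hom(Z,-)$ gives
\[
n\,h(Z,X)\le h(Z,W)+h(Z,Y)\le h(Z,W)+h(Z,A)+h(Z,C)\le n\,h(Z,T).
\]
If $h(Z,X)=h(Z,T)$, equality holds throughout, so $\Hom(Z,-)$ is exact on every such $\xi$. Thus $\langle X\rangle$ satisfies (F1). By Lemma \ref{lem:F1}\,c), only finitely many of its indecomposables are not $\E$-simple. Its $\E$-simple objects are summands of $T$, so they are also finite in number.
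\end{proof}

\section{Exact structures for Nakayama algebras}

\subsection{Classification and enumeration}

Let $\Lambda$ be a connected Nakayama algebra with radical $J$; see \cite[Sections IV.2 and VI.2]{ARS}. As in \cite{BHT}, we number the simple modules consecutively, and cyclically if necessary. We write $[c,d]$ for the uniserial module with factors $c,c+1,\dots,d$ from top to socle. Let $\cI$ be the set of integer intervals which occur in this way; in the cyclic case it includes all translates by the period. The Auslander-Reiten sequences are
\[
0\to[c+1,d]\to[c,d]\oplus[c+1,d-1]\to[c,d-1]\to0\qquad([c,d]\in\cI,\ c<d),
\]
and $[c,d]$ is called the \emph{top module} of this sequence. Fix $\E=\E(\B)$, and let $\cC\subseteq\cI$ consist of the intervals which are \emph{not} top modules of sequences in $\B$. It contains all intervals $[c,c]$. The following lemma should be compared with \cite[Theorem 6.9]{BHT}.

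\begin{lemma}\label{lem:cut}
Let $c<z\le d$. The submodule $[z,d]$ of $[c,d]$ is an $\E$-subobject if and only if $\cC$ contains no interval $[c',d']$ with $c\le c'<z\le d'\le d$.
\end{lemma}
\begin{proof}
A non-zero morphism $g$ from an indecomposable $Z$ to $[c,z-1]$ has image $[c',z-1]$ with $c\le c'<z$, and then $Z=[c',e]$ with $e\ge z-1$. A lift of $g$ to $[c,d]$ must have image $[c',d]$, which forces $e\ge d$. Conversely, if $e\ge d$, then $[c',d]$ is a module over $\Lambda/J^{e-c'+1}$. Over this algebra $Z$ is projective, so $g$ lifts.

Thus $\Hom(Z,-)$ fails to be exact on $[z,d]\to[c,d]\to[c,z-1]$ precisely for $Z=[c',d'-1]$ with $c\le c'<z\le d'\le d$. The sequence lies in $\E$ if and only if none of these modules is $\E$-projective. Finally, $[c',d'-1]$ is $\E$-projective if and only if $[c',d']\in\cC$.
\end{proof}

\begin{theorem}\label{thm:Nak}
Consider the conditions
\begin{enumerate}
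\item[(U)] if $[c,y],[x,d]\in\cC$ with $c<x\le y<d$ and $[c,d]\in\cI$, then $[c,d]\in\cC$;
\item[(S)] if $[c,d]\in\cC$ and $c\le x\le d$, then $[x,d]\in\cC$.
\end{enumerate}
\begin{enumerate}
\item[a)] The following are equivalent: $\E$ is Jordan-H\"older; $\E$ is weakly Artin-Wedderburn; no top module of a sequence in $\B$ is $\E$-simple; (U) holds.
\item[b)] $\E$ is Artin-Wedderburn if and only if (U) and (S) hold.
\end{enumerate}
\end{theorem}
\begin{proof}
a) By Lemma \ref{lem:cut}, the members of $\cC$ are $\E$-simple. Exactly $|\B|$ indecomposables lie outside $\cC$. So the first three conditions are equivalent by Theorem \ref{thm:main} and Lemma \ref{lem:F1}\,c); this count also appears in the proof of \cite[Theorem 6.12]{BHT}.

Suppose that (U) fails for $[c,y]$ and $[x,d]$, and let $c<z\le d$. By Lemma \ref{lem:cut}, the submodule $[z,d]$ of $[c,d]$ is not admissible: use $[c,y]$ if $z\le y$, and $[x,d]$ if $z>y$. So $[c,d]\notin\cC$ is $\E$-simple.

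Conversely, assume (U) and let $[c,d]\in\cI\setminus\cC$. Take $y\le d$ maximal with $[c,y]\in\cC$, so that $y<d$. If $[c',d']\in\cC$ with $c\le c'\le y<d'\le d$, then $[c,d']\in\cC$ by (U), contradicting maximality. Hence $[c,d]\epi[c,y]$ is admissible, and $[c,d]$ is not $\E$-simple.

b) Artin-Wedderburn structures are Jordan-H\"older, so we may assume the conditions in a). Then $\cC$ is the set of $\E$-simple objects and Proposition \ref{prop:AW}\,i) holds. If ii) holds, then every submodule of an $\E$-simple object is $\E$-semisimple, which gives (S). Conversely, assume (S). It suffices to verify ii) for $X=[c,d]\notin\cC$. Let $X\epi[c,y]$ be as above. A non-zero morphism from $X$ to an $\E$-simple object has image $[c,y']\in\cC$ by (S). So $y'\le y$, and the morphism factors through $[c,y]$.
\end{proof}

A graph on $\{1,\dots,m\}$ is \emph{terrain-like} if, whenever $a<b<c<d$ and $\{a,c\}$ and $\{b,d\}$ are edges, $\{a,d\}$ is also an edge. Froese and Renken \cite{FR} prove that the number of such graphs is the median Genocchi number $H_m$, where $H_1,H_2,\ldots=1,2,8,56,608,9440,\dots$

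\begin{cor}\label{cor:count}
Among the $2^{\binom n2}$ exact structures on the representations of $1\to\dots\to n$, exactly $H_{n+1}/2^n$ are Jordan-H\"older and exactly $\frac1{n+1}\binom{2n}{n}$ are Artin-Wedderburn.
\end{cor}
\begin{proof}
Send $[c,d]$ to the edge $\{c,d+1\}$. The sets $\cC$ satisfying (U) become the terrain-like graphs on $n+1$ vertices containing all $n$ edges $\{i,i+1\}$. These edges play no role in the terrain-like condition, which gives the first count.

A set satisfying (S) has the form $\{[c,d]\mid f(d)\le c\le d\}$ for a function $f$ with $1\le f(d)\le d$. Condition (U) then says that $f(d)\le y\le d$ implies $f(d)\le f(y)$. Such a function with $f(n)=m$ consists of two independent functions of the same kind, on $\{1,\dots,m-1\}$ and on $\{m,\dots,n-1\}$. Their number $u_n$ therefore satisfies the Catalan recursion $u_n=\sum_{m=1}^nu_{m-1}u_{n-m}$ with $u_0=1$.
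\end{proof}

\subsection{The algebras whose Jordan-H\"older structures are Artin-Wedderburn}

Let $\Lambda$ now be any Artin algebra, with radical $J$ and standard duality $D$. We use the following theorem of Butler and Ringel \cite[Section 1]{BR}. If $e,f$ are primitive idempotents and $a\in fJe\setminus J^2$, then the Auslander-Reiten sequence
\begin{equation}\label{eq:BR}
0\to D(f\Lambda/a\Lambda)\to N\to\Lambda e/\Lambda a\to0
\end{equation}
has an indecomposable middle term.

\begin{theorem}\label{thm:literal}
The Jordan-H\"older and the Artin-Wedderburn exact structures on $\md\Lambda$ coincide if and only if $\Lambda$ is a Nakayama algebra with $J^2=0$.
\end{theorem}
\begin{proof}
For a Nakayama algebra with $J^2=0$, conditions (U) and (S) hold automatically in each block. So every exact structure has both properties.

Conversely, assume that the two classes coincide. Write \eqref{eq:BR} as $U\to N\to V$, and let $\E$ be the structure it generates. By Lemma \ref{lem:F1}\,c), $N$ is the only indecomposable which is not $\E$-simple, and $\E$ is Jordan-H\"older. It is thus Artin-Wedderburn. Let $t\colon N\epi T$ be as in Proposition \ref{prop:AW}\,ii). Since $V$ is $\E$-simple, $\Ker t$ is contained in $U$. It is a non-zero $\E$-subobject of the $\E$-simple object $U$, so $\Ker t=U$. Hence $U$ is annihilated by every morphism from $N$ to a module without a summand $N$.

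Applied to $N\to N/S$ for each simple submodule $S$, this shows that $U$ is simple and is the socle of $N$. Applied to the injective envelope of $N$, which is $D(f\Lambda)$, it shows that $N\cong D(f\Lambda)$. A submodule $N'\subseteq N$ of length two is indecomposable and contains $U$. Since $U\to N$ is irreducible, $N'=N$. So $f\Lambda$ has length two, and $V$ is simple, that is, $Je=\Lambda a$.

Every primitive idempotent $f$ with $fJ\ne0$ occurs for some $a$. Hence all indecomposable projective right modules have length at most two, and $J^2=0$. Likewise every primitive $e$ with $Je\neq0$ occurs, and then $Je=\Lambda a$ is a quotient of the simple module $\Lambda f/Jf$. So $\Lambda$ is Nakayama.
\end{proof}

\section{Infinite representation type}\label{sec:infinite}

In this section we show that neither direction of Theorem \ref{thm:main} holds for all exact structures on module categories. Representations are finite-dimensional over an algebraically closed field $k$.

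\subsection{Extending exact structures along torsion classes}

For a class $\cU$ of modules, put $\cU^\perp=\{X\mid\Hom(\cU,X)=0\}$.

\begin{lemma}\label{lem:glue}
Let $\cU\subseteq\cV$ be torsion classes in $\md\Lambda$. Let $\cF$ be an exact structure on $\cH=\cV\cap\cU^\perp$ consisting of short exact sequences of modules. There is an exact structure $\E$ on $\md\Lambda$ such that:
\begin{enumerate}
\item[a)] the sequences in $\E$ with middle term in $\cH$ are exactly those of $\cF$;
\item[b)] $\E$ is Jordan-H\"older if and only if $\cF$ is;
\item[c)] if $\cF$ has a top functor, then so does $\E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $uX\subseteq vX$ be the torsion submodules of $X$. They form the unique filtration of $X$ whose factors
\[
g_1X=uX,\qquad g_2X=vX/uX,\qquad g_3X=X/vX
\]
lie in $\cU$, $\cH$ and $\cV^\perp$ respectively.

A short exact sequence $\xi\colon A\to Y\to C$ lies in $F_\cU$ if and only if $uY\to uC$ is a retraction. The kernel $A\cap uY$ of this map then lies in $\cU$, so it equals $uA$. Thus $\xi\in F_\cU$ if and only if $g_1\xi$ is split exact. Dually, $\xi\in F^{\cV^\perp}$ if and only if $g_3\xi$ is split exact. By the $3\times3$ lemma, $g_2$ is an exact functor on $F_\cU\cap F^{\cV^\perp}$. Exact functors preserve pushouts of admissible monics and pullbacks of admissible epics \cite[Proposition 5.2]{Bu}. Therefore
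\[
\E=\{\xi\in F_\cU\cap F^{\cV^\perp}\mid g_2\xi\in\cF\}
\]
is an exact structure.

Give $\cU$ and $\cV^\perp$ their split structures. The three functors $g_i$ are exact. So a sequence in $\E$ whose middle term lies in one of the three subcategories lies entirely in that subcategory, and a) follows. The filtration $uX\subseteq vX\subseteq X$ is admissible, so the $\E$-simple objects are the simple objects of the three subcategories. Applying $g_i$ to a composition series of $X$ yields a composition series of $g_iX$, whose factors are the given factors lying in the $i$-th subcategory. Together with a) and the Krull-Schmidt theorem, this proves b).

Let $p$ be a morphism such that all $g_ip$ are admissible epics. By the snake lemma, $p$ is onto and $\Ker p$ is filtered by the modules $\Ker g_ip$. By uniqueness this is its torsion filtration, so $p$ is an admissible epic. Split structures have top functors by Lemma \ref{lem:Phi}. If $\Phi_1,\Phi_2,\Phi_3$ are top functors for the three subcategories, then $(\Phi_1g_1,\Phi_2g_2,\Phi_3g_3)$ is one for $\E$.
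\end{proof}

\subsection{Tops without the Jordan-H\"older property}

Let $K_m$ be the quiver with $m\ge2$ arrows $a_1,\dots,a_m\colon1\to2$. The representations $X$ with $X_{a_1}$ surjective form a torsion class $\T$, which we equip with all short exact sequences of its objects.

\begin{lemma}\label{lem:Kron}
The exact category $\T$ has a top functor and is not Jordan-H\"older.
\end{lemma}
\begin{proof}
Put $\kappa X=\Ker X_{a_1}$. By the snake lemma, $\kappa$ is exact on $\T$, and a surjection $p$ in $\T$ is admissible if and only if $\kappa p$ is onto. The objects of $\T$ with $\kappa X=0$ form an exact abelian subcategory $\cW$ of $\rep K_m$. If $\kappa X\ne0$, a linear form on $X_1$ which is non-zero on $\kappa X$ defines an admissible epic $X\epi S_1$. Hence the simple objects of $\T$ are $S_1$ and the simple objects of $\cW$.

The image of a morphism from an object of $\T$ to an object of $\cW$ lies in $\cW$. So each $X\in\T$ has a largest quotient $\sigma X$ which is a semisimple object of $\cW$, and $\sigma$ is a functor. The functor $\Phi=(\kappa,\sigma)$ satisfies (T2) and sends admissible epics to epimorphisms.

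Let $p\colon X\to Y$ with $\Phi p$ epic, and put $C=\Coker p$. The image of $p$ lies in $\T$, so $\kappa Y\to\kappa C$ is onto. Since $\kappa p$ is onto, $\kappa C=0$ and $C\in\cW$. Since $\sigma p$ is onto, $C$ has no simple quotient in $\cW$, so $C=0$. Thus $p$ is an admissible epic, and (T1) holds.

Finally, let $X$ have $X_1=k^2$, $X_2=k$, $X_{a_1}=(1\ 0)$, $X_{a_2}=(0\ 1)$ and all other maps zero. For $\lambda\in k$, the vector $(1,\lambda)\in X_1$ generates a simple object $W_\lambda$ of $\cW$, with $X/W_\lambda\cong S_1$. Since $W_0\not\cong W_1$, the category is not Jordan-H\"older.
\end{proof}

\begin{theorem}\label{thm:Dynkin}
Let $Q$ be a finite connected acyclic quiver. If $Q$ is Dynkin, the Jordan-H\"older and the weakly Artin-Wedderburn exact structures on $\rep Q$ coincide. Otherwise some exact structure on $\rep Q$ has a top functor, hence is weakly Artin-Wedderburn, and is not Jordan-H\"older.
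\end{theorem}
\begin{proof}
The Dynkin case follows from Gabriel's theorem and Theorem \ref{thm:main}. For $Q=K_m$, apply Lemma \ref{lem:Kron} and then Lemma \ref{lem:glue} with $\cU=0$ and $\cV=\T$.

For general $Q$, let $M$ be a representation with $\Ext^1(M,M)=0$. Let $\cU$ be the smallest torsion class containing $M$, and let $\cV=\{X\mid\Ext^1(M,X)=0\}$. Then $\cH=\cV\cap\cU^\perp$ is the perpendicular category of $M$. It is an exact abelian subcategory equivalent to $\rep Q'$, where $Q'$ is acyclic and has one vertex fewer than $Q$ for each isomorphism class of indecomposable summands of $M$, see \cite{GL}. By Lemma \ref{lem:glue}, a structure of the required kind for $Q'$ yields one for $Q$.

Projective $M$ give all full subquivers $Q'$. A non-Dynkin quiver has a full subquiver which is either some $K_m$ or Euclidean, so we may assume that $Q$ is Euclidean, with $n$ vertices. The ranks $r_i$ of its exceptional tubes satisfy $\sum(r_i-1)=n-2$, see \cite{DR}. From the $i$-th tube take the modules of regular length $1,\dots,r_i-1$ on one ray, and let $M$ be the sum of all these modules. Then $\Ext^1(M,M)=0$, and $\cH$ contains the homogeneous tubes. So $Q'$ has two vertices and is representation-infinite, that is, $Q'=K_m$ with $m\geq 2$.
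\end{proof}

\subsection{The Jordan-H\"older property without tops}

\begin{theorem}\label{thm:notop}
Let $Q$ have vertices $0,\dots,4$, arrows $0\to1$ and $0\to2$, and an arrow $i\to j$ for each $i\in\{1,2\}$ and $j\in\{3,4\}$. There is a Jordan-H\"older exact structure $\E$ on $\rep Q$ in which some object has no $\E$-top.
\end{theorem}
\begin{proof}
Let $U_1$ and $U_2$ be the indecomposables of length two supported on the arrows $1\to3$ and $2\to4$. Let $\T$ consist of the representations filtered by
\[
\Sigma=\{S_0,S_1,S_2,U_1,U_2\}.
\]
Non-zero quotients of members of $\Sigma$ lie in $\Sigma$, so $\T$ is a torsion class. Equip it with all short exact sequences of its objects. Its simple objects belong to $\Sigma$ and have linearly independent dimension vectors, so $\T$ is Jordan-H\"older. By Lemma \ref{lem:glue}, it suffices to find an object of $\T$ without a top.

Define $X$ by $X_0=X_3=X_4=k$ and $X_1=X_2=k^2$. The arrows starting at $0$ act as the diagonal, those ending at $3$ as the first projection, and those ending at $4$ as the second projection. For $i=1,2$ there is, up to a scalar, a unique non-zero morphism $X\to S_i$. Its kernel $N_i$ is obtained by replacing $X_i$ with the diagonal.

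The vector $(0,1)\in X_2$ generates a copy of $U_2$ in $N_1$. It is the first step of a filtration of $N_1$ with factors $U_2,U_1,S_2,S_0$. So $N_1\in\T$, and $N_2\in\T$ by symmetry. Hence $X\in\T$, and both $S_1$ and $S_2$ are admissible quotients of $X$.

If $X$ had a top, there would be an admissible epic $X\epi S_1\oplus S_2$, necessarily with kernel $N_1\cap N_2$. This representation is one-dimensional at every vertex, and all its arrows are non-zero. It has no subrepresentation in $\Sigma$, so it does not belong to $\T$, a contradiction.
\end{proof}

\end{document}
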